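# How many response functions govern dark matter-electron scattering?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the number of target response functions that enter dark matter (DM)-electron scattering in the non-relativistic effective field theory, for DM of any spin and beyond the independent-electron approximation. We construct all operators at most linear in the relative velocity, to all orders in the momentum transfer, and obtain the DM response functions in closed form. For an unpolarized, isotropic and inversion-symmetric target with spin-independent Coulomb forces, the rate is exactly a sum of four non-negative terms, however strong the correlations. These merge into two for independent electrons. With spin-orbit coupling the number is 18 in a central field and 23 in general. We prove that none of these numbers can be lowered. In particular, the density response alone does not fix the rate. For the ionization of hydrogen by halo DM through $\mathcal O_5$ or $\mathcal O_8$, it accounts for less than half of the rate at every DM mass.

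## 1 Introduction

Electron recoils are a leading probe of dark matter (DM) below the GeV scale [1]. In the non-relativistic (NR) effective field theory (EFT), their rate factorizes into DM response functions, which contain the Wilson coefficients, and response functions of the target. The latter are expensive to compute, so it matters how many of them are needed.

For independent electrons without spin-orbit coupling, Catena et al. [2] introduced four atomic response functions. Liang, Liao, Ma and Wang [3,4] reorganized these into three, $\widetilde W_{0,1,2}$, and covered DM spins up to one. Giffin et al. [5] showed that the longitudinal function $\widetilde W_2$ vanishes when the initial and final orbitals belong to the same Hamiltonian. Their general formula retains a transverse term, but for isotropic targets they conclude that the scalar form factor suffices. Hochberg et al. [6] treat the transverse velocity as a number and express all rates through charge and spin densities.

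Beyond independent electrons, Catena and Spaldin [7] wrote the rate for spin-1/2 DM in terms of the correlators of eleven densities and currents, leaving out $\mathcal O_{13}$. Ref. [8] specialized this to isotropic materials. Liu et al. [9] included correlations and relativity in xenon for $\mathcal O_1$ and $\mathcal O_4$. They found that the independent-electron relation between these two rates fails substantially below about 100 eV. To our knowledge, the minimal set of response functions has not been established for a correlated or spin-orbit-coupled target.

In this work we find that set for arbitrary DM spin $j$. Table 1 lists the results. The two-function formula in its first row follows from Ref. [5]. The other three rows, and the proofs that all four counts are minimal, are new. We use a helicity decomposition that is standard in electron-nucleus scattering [10]. Its counterparts for DM-nucleus scattering are Ref. [11] and, for arbitrary spin, Ref. [12].

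| Electron dynamics | Independent functions |
|---|---|
| Independent electrons, closed shells, local spin-independent potential | 2 |
| Arbitrary correlations, local spin-independent forces | 4 |
| Independent electrons, closed subshells, central field with spin-orbit coupling | 18 |
| Arbitrary | 23 |

**Table 1.** Response functions of an unpolarized, isotropic target with inversion and time-reversal symmetry. The last two rows are for $j\ge1$ and allow nonlocal mean fields.

The paper is organized as follows. Section 2 constructs the operators, and Section 3 derives the rate. Section 4 examines the size of the transverse response, and Section 5 summarizes. Appendix A computes the DM response functions, Appendix B proves minimality, and Appendix C evaluates the atomic form factors.

## 2 NR operators for DM of any spin

Let $\mathbf v$ be the incoming DM velocity, $m_x$ the DM mass and $\mathbf p$ the initial electron momentum. The momentum transfer is $\mathbf q=q\hat{\mathbf z}$ and the energy transfer is $\omega=\mathbf q\cdot\mathbf v-q^2/2m_x$. Indices $a,b,c$ run over $x,y$, with $\epsilon_{xy}=1$. The relative velocity $\mathbf u\equiv\mathbf v_{\rm el}^\perp$ of Ref. [4] splits as

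$$
\mathbf u=\mathbf v_\perp+\mathbf w,\qquad w_a=-\frac{p_a}{m_e},\qquad w_z=\frac\omega q-\frac{p_z+q/2}{m_e}. \tag{1}
$$

Here $\mathbf v_\perp$ is the part of $\mathbf v$ transverse to $\mathbf q$. It satisfies $v_\perp^2=v^2-v_{\min}^2$, with $v_{\min}=\omega/q+q/2m_x$.

Put $\tau_0=1$ and $\tau_k=i\sigma_k$, where $\sigma_k$ acts on the electron spin. There are sixteen products of $(1,\mathbf u)$ with $\tau_\mu$. Under the group $O(2)$ of rotations and reflections that fix $\mathbf q$, they form scalars, pseudoscalars, vectors and a tensor:

$$
\begin{aligned}
e^+&=(1,\ \epsilon_{ab}u_a\tau_b,\ u_z), & e^V_a&=(u_a,\ \epsilon_{ab}\tau_b,\ \epsilon_{ab}u_b\tau_z,\ u_z\epsilon_{ab}\tau_b),\\
e^-&=(\tau_z,\ u_a\tau_a,\ u_z\tau_z), & e^T_{ab}&=\text{symmetric traceless part of }u_a\epsilon_{bc}\tau_c .
\end{aligned}\tag{2}
$$

Matrices on the DM spin space decompose into ranks $K=0,\dots,2j$. Let $Q^K(\mathbf n)$ be the harmonic part of the polynomial $(\mathbf S_x\cdot\mathbf n)^K$, where $\mathbf S_x$ is the DM spin. At $\mathbf n=\hat{\mathbf z}$ define $Q=Q^K$ and $Q_a=\partial_aQ^K$, and let $Q_{ab}$ be the traceless part of $\partial_a\partial_bQ^K$. These are the components of helicity $0$, $\pm1$ and $\pm2$.

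Rotational invariance requires the DM and electron helicities to cancel. The most general amplitude at most linear in $\mathbf u$ is therefore

$$
\mathcal M=\sum_{K=0}^{2j}\Big[Q\,(g^+\!\cdot e^++g^-\!\cdot e^-)+(g^VQ_a+h^V\epsilon_{ab}Q_b)\cdot e^V_a+(g^TQ_{ab}+h^T\epsilon_{ac}Q_{cb})\,e^T_{ab}\Big]. \tag{3}
$$

The couplings depend on $K$ and are arbitrary complex functions of $q$, so they include any mediator propagator. The $g^\pm$ have three components, and $g^V,h^V$ have four.

Ranks $0$, $1$ and $K\ge2$ contribute 6, 14 and 16 operators each. Of these, 4, 10 and 12 are free of $u_z$, which vanishes for a free electron. The on-shell basis thus has $24j+2$ elements for $j\ge1/2$. For $j=1$ it consists of the 24 operators of Ref. [4] and two that start at order $q^3$.

With $\xi=q/m_e$, the operators $\mathcal O_1,\mathcal O_3,\dots,\mathcal O_{15}$ of Ref. [4] correspond, for every $j$, to

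$$
\begin{aligned}
K=0:\quad g^+&=(c_1,\ \tfrac12\xi c_3,\ 0), \qquad g^-=\tfrac12(\xi c_{10},\ -ic_7,\ -ic_7),\\
K=1:\quad g^+&=\big(i\xi c_{11},\ \tfrac i2(c_{12}-\xi^2c_{15}),\ c_8\big),\\
g^-&=\tfrac12\big(-i(c_4+\xi^2c_6),\ \xi c_{14},\ \xi(c_{13}+c_{14})\big),\\
g^V&=(c_8,\ \tfrac12\xi c_9,\ \tfrac i2c_{12},\ -\tfrac i2c_{12}),\qquad h^V=(i\xi c_5,\ -\tfrac i2c_4,\ \tfrac12\xi c_{13},\ 0).
\end{aligned}\tag{4}
$$

We take Eq. (3) as the interaction and work in the Born approximation. Field-dependent relativistic corrections to the operators [13] are not included.

## 3 DM-target scattering rate

### 3.1 Basic formalism

To a one-electron expression $F(\mathbf w,\tau)$ we associate the many-electron operator $[F]=\sum_n e^{i\mathbf q\cdot\mathbf r_n}F(\mathbf w_n,\tau_n)$. Define

$$
W[F,G](q,\omega)=\sum_{i,f}\varrho_i\,\eta_f\,\langle i|[F]^\dagger|f\rangle\langle f|[G]|i\rangle\,\delta(\omega-E_f+E_i),\qquad W[F]\equiv W[F,F]. \tag{5}
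$$

The states are exact many-body eigenstates. The weights $\varrho_i$ describe the initial ensemble, including any average over nuclear positions and orientations. The factor $\eta_f\geq0$ is a detection efficiency. We assume that the ensemble and the efficiency are invariant under rotations and inversion.

Let $\mathcal T$ be $W[\mathcal M]$ averaged over initial and summed over final DM spins. For DM number density $n_x$ and velocity distribution $f$, the golden rule gives

$$
\frac{d\mathcal R}{d\omega}=\frac{n_x}{32\pi m_x^2m_e^2}\int dq\,q\int\frac{d^3v}{v}f(\mathbf v)\,\Theta(v-v_{\min})\,\mathcal T(q,\omega,v). \tag{6}
$$

For a single orbital and an ejected electron of energy $E_e$, the quantity $\overline{|\mathcal M^{n\ell}_{\rm ion}|^2}$ of Ref. [4] equals $4E_e\mathcal T$.

### 3.2 General target

The four sectors in Eq. (2) carry inequivalent irreducible representations of $O(2)$. By Schur's lemma they do not interfere, and $W$ is proportional to the identity in the indices of each doublet. With $\mathbf u$ replaced by $\mathbf w$, the surviving blocks are

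$$
W^\pm_{mn}=W[e^\pm_m,e^\pm_n],\qquad W^V_{mn}=\sum_aW[e^V_{m,a},e^V_{n,a}],\qquad W^T=\sum_{ab}W[e^T_{ab}]. \tag{7}
$$

They are positive semidefinite matrices of sizes 3, 3, 4 and 1. The DM spin average, performed in Appendix A, gives

$$
\begin{aligned}
\mathcal T=\sum_{K=0}^{2j}N_K\Big\{&g^{+\dagger}W^+g^++g^{-\dagger}W^-g^-+\beta_K\big(g^{V\dagger}W^Vg^V+h^{V\dagger}W^Vh^V\big)+2\gamma_KG^TW^T\\
&+v_\perp^2\Big[\beta_KG^V_1W^+_{11}+\beta_KG^V_3W^-_{11}+\tfrac12\big(|g_2^+|^2+|g_2^-|^2+2\gamma_KG^T\big)W^V_{22}\Big]\Big\}.
\end{aligned}\tag{8}
$$

Here $G^V_n=|g^V_n|^2+|h^V_n|^2$, $G^T=|g^T|^2+|h^T|^2$, and

$$
N_K=\frac{(K!)^4\,(2j+K+1)!}{(2j+1)\,(2K)!\,(2K+1)!\,(2j-K)!},\quad \beta_K=\frac{K(K+1)}2,\quad \gamma_K=\frac{(K-1)K(K+1)(K+2)}8. \tag{9}
$$

The product of inversion and time reversal is antiunitary and sends $(\mathbf r,\mathbf p,\boldsymbol\sigma)$ to $(-\mathbf r,\mathbf p,-\boldsymbol\sigma)$. It commutes with $e^{i\mathbf q\cdot\mathbf r}$, $\mathbf w$ and $\tau_\mu$. If the target and the efficiency are time-reversal invariant, as for an inclusive spectrum, each entry in Eq. (7) equals its complex conjugate. This leaves

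$$6+6+10+1=23$$

real functions. Without time-reversal invariance the blocks are Hermitian, and Eq. (8) contains up to 35 real functions.

For $j\geq1$ and $v_\perp=0$, the couplings can isolate any quadratic form $g^\dagger Wg$ of any block. Thus every one of the 23 functions enters some rate. Appendix B.2 shows that no linear relation among them holds for all targets.

### 3.3 Targets with spin-independent forces

Now let $H=\sum_n\mathbf p_n^2/2m_e+U$, where $U$ is any spin-independent function of the positions. Nuclear kinetic energy may be added. This covers atoms and liquids with exchange, screening and multi-electron excitations treated exactly. We take the ensemble and the efficiency to be invariant under rotations of the electron spins alone.

Spin invariance makes $W[F\tau_\mu,G\tau_\nu]$ vanish for $\mu\ne\nu$ whenever $F$ and $G$ are spin independent. It also makes the three values $\mu=\nu=x,y,z$ equal. In addition,

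$$
\big[H,[\tau_\mu]\big]=\sum_ne^{i\mathbf q\cdot\mathbf r_n}\frac{q\,(p_{n,z}+q/2)}{m_e}\,\tau_{n,\mu}
\quad\Longrightarrow\quad\langle f|[w_z\tau_\mu]|i\rangle=0\ \text{ for }E_f-E_i=\omega. \tag{10}
$$

This is the conservation of charge and spin, and it extends the one-electron identity of Ref. [5] to interacting electrons. Every operator containing $u_z$ drops out.

What remains are the density and transverse-current responses in the singlet and triplet channels,

$$
W_0^s=W[1],\qquad W_0^t=W[\tau_z],\qquad W_\perp^s=\sum_aW[w_a],\qquad W_\perp^t=\sum_aW[w_a\tau_z].
$$

In terms of these, the blocks are

$$
\begin{aligned}
W^+&={\rm diag}(W_0^s,W_\perp^t,0), & W^V&={\rm diag}(W_\perp^s,2W_0^t,W_\perp^t,0),\\
W^-&={\rm diag}(W_0^t,W_\perp^t,0), & W^T&=W_\perp^t .
\end{aligned}
$$

Substitution into Eq. (8) gives the exact four-term formula

$$
\boxed{\ \mathcal T=\sum_{I=s,t}\Big[a_0^I\,W_0^I+a_1^I\,\big(W_\perp^I+v_\perp^2W_0^I\big)\Big]\ } \tag{11}
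$$

with the DM response functions

$$
\begin{aligned}
a_0^s&=\sum_KN_K|g_1^+|^2, & a_0^t&=\sum_KN_K\big(|g_1^-|^2+2\beta_KG_2^V\big),\\
a_1^s&=\sum_KN_K\beta_KG_1^V, & a_1^t&=\sum_KN_K\big(|g_2^+|^2+|g_2^-|^2+\beta_KG_3^V+2\gamma_KG^T\big).
\end{aligned}\tag{12}
$$

Each is a sum of squares. In the basis (3) there is no interference, so a limit on one coupling remains valid when the others are switched on. Appendix B.1 shows that none of the four target functions is determined by the other three.

For the operators in Eq. (4), with $x_e=\xi^2$ and $N_1=j(j+1)/3$, Eq. (12) becomes

$$
\begin{aligned}
a_0^s&=|c_1|^2+N_1x_e|c_{11}|^2,\qquad\qquad a_1^s=N_1\big(|c_8|^2+x_e|c_5|^2\big),\\
a_0^t&=\tfrac14x_e|c_{10}|^2+\tfrac14N_1\big(|c_4+x_ec_6|^2+2|c_4|^2+2x_e|c_9|^2\big),\\
a_1^t&=\tfrac14\big(|c_7|^2+x_e|c_3|^2\big)+\tfrac14N_1\big(|c_{12}-x_ec_{15}|^2+|c_{12}|^2+x_e|c_{13}|^2+x_e|c_{14}|^2\big).
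\end{aligned}\tag{13}
$$

For $j=0,\frac12,1$, the sums $a^s+a^t$ reproduce the corresponding terms of $a_0$ and $a_1$ in Ref. [4].

For independent electrons in doubly occupied orbitals, the spin sum gives ${\rm tr}\,\tau_\mu^\dagger\tau_\mu=2$ in both channels. Hence $W^s=W^t$, and only $W_0$ and $W_\perp$ survive. The functions of Ref. [4] are then

$$
\big(\widetilde W_0,\ \widetilde W_1,\ \widetilde W_2\big)=4E_e\big(W_0,\ \ W_\perp+v_\perp^2W_0+W[w_z],\ \ W[w_z]\big), \tag{14}
$$

where $W[w_z]=0$ for consistent orbitals.

Correlations separate $W^s$ from $W^t$. The rescalings used in Ref. [4] to convert limits between $c_1$ and $c_4$, $c_{10}$ and $c_{11}$, $c_7$ and $c_8$, or $c_3$ and $c_5$ therefore rely on the independent-electron approximation. The rescalings with DM spin that follow from Eq. (13) are exact.

### 3.4 Spin-orbit coupling

Spin-orbit coupling allows off-diagonal entries in the blocks, and with them interference between operators with and without the electron spin. For real $c_i$, Eq. (4) shows which pairs are involved:

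- $W^+_{12}$ couples $c_1$ to $c_3$, and $c_{11}$ to $c_{12}$ and $c_{15}$.
- $W^V_{12}$ couples $c_8$ to $c_9$, and $c_4$ to $c_5$.

The same pairs interfere in nuclei [11]. The last two occur in anapole and magnetic-dipole DM. For example, the anapole rate acquires the term $N_1\xi\,c_8c_9W^V_{12}$, which is absent from the formula of Ref. [4].

An important special case is that of independent electrons in closed subshells, with radial orbitals that may differ between fine-structure partners. Appendix B.2 shows that exactly five linear relations then hold among the 23 functions, leaving 18. The simplest is

$$
W^+_{12}+W^V_{12}=\frac{q}{2m_e}\big(W^V_{22}-W^+_{11}-W^-_{11}\big). \tag{15}
$$

It fixes the sum of the two interference responses in terms of the charge and spin densities. It can also serve as a check on any central-field calculation.

## 4 Size of the transverse response

Setting $W_\perp=0$ in Eq. (11) gives the density-only rates of Refs. [5,6]. Since $W_\perp\geq0$, these are lower bounds for the targets of Section 3.3, and limits derived from them are conservative. The omitted term, however, can be the larger one.

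### 4.1 Hydrogenic ground state

For ionization of a $1s$ electron bound to a charge $Z$, let $\omega_0=(Z\alpha)^2m_e/2$ and $y=2m_e\omega/q^2$. Appendix C gives, for all $q$ and all $\omega\ge\omega_0$,

$$
\frac{W_\perp}{W_0}=\frac{\omega(1-y)^2+4\omega_0y}{m_e(3+y)}\ \ge\ \frac{\omega_0}{m_e}\,\frac{(1+y)^2}{3+y}\ \ge\ \frac{(Z\alpha)^2}{6}. \tag{16}
$$

The last bound is approached at threshold as $q\to\infty$.

For $\mathcal O_5$ and $\mathcal O_8$, the density-only formula thus retains at most a fraction $v^2/[v^2+(Z\alpha)^2/6]$ of the rate. For hydrogen this is 44% at the maximal halo speed of 788 km/s, and about 10% at 300 km/s. The bound holds at each point of phase space, so it applies for every DM mass and mediator.

### 4.2 Shells with $\ell\geq1$

Consider independent electrons in a central field. Let the bound orbital have the cusp of a charge $Z_i$ at the origin, and the continuum orbital that of a charge $Z_f$. Appendix C shows that, for $q\to\infty$ at fixed $\omega$,

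$$
\frac{W_\perp}{W_0}\simeq\frac{x_e}4\,\frac{\ell(\ell+1)Z_f^2}{[Z_i+(\ell+1)Z_f]^2},\qquad
\frac{W[w_z]}{W_0}\simeq\frac{x_e}4\,\frac{(Z_i-Z_f)^2}{[Z_i+(\ell+1)Z_f]^2}. \tag{17}
$$

Consistent orbitals have $Z_i=Z_f$. The first ratio is then independent of the potential: it is $x_e/18$ for $p$ shells and $3x_e/32$ for $d$ shells.

Ref. [4] instead pairs Hartree-Fock bound states with Coulomb waves of charge $Z_{\rm eff}$. For the xenon $5p$ shell this means $Z_i\simeq54$ and $Z_f\simeq4.8$. In units of $x_e/4$, the two ratios in Eq. (17) are then about $0.01$ and $0.6$, whereas the consistent values are $2/9$ and $0$.

For $Z_f\ll Z_i$, Eqs. (14) and (17) give $\widetilde W_1\simeq x_e\widetilde W_0/4$, the approximate relation noted in Ref. [4]. Asymptotically, that relation comes entirely from the term that Eq. (10) forbids. For xenon the regime $q\gg Z\alpha m_e$ is relativistic, so this comparison tests the wave functions and is not a prediction of the rate.

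## 5 Summary

We have extended the three-term factorization of Ref. [4] to DM of any spin and to any isotropic, inversion-symmetric many-electron target, in Eq. (8). With spin-independent forces it reduces exactly to the four non-negative terms of Eq. (11). The counts 2, 4, 18 and 23 are minimal in their respective classes, and the transverse current cannot be omitted in any of them.

We have not computed these functions numerically for xenon or derived new exclusion curves. The results specify which functions such a calculation must supply. For the two spin-orbit counts, minimality is proved with nonlocal mean fields allowed, and a narrower family of Hamiltonians could obey further relations.

## Appendix A: Calculation of DM response functions

Write $\langle A\rangle={\rm tr}A/(2j+1)$. Different ranks are orthogonal. Within one rank, rotational invariance and harmonicity give

$$
\langle Q^K(\mathbf n)Q^K(\mathbf n')\rangle=N_K\,|\mathbf n|^K|\mathbf n'|^KP_K(\hat{\mathbf n}\cdot\hat{\mathbf n}').
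$$

The matrix $Q$ is a monic polynomial of degree $K$ in $S_x^z$ that is orthogonal to all lower degrees. It is therefore the discrete Chebyshev polynomial on $2j+1$ points, whose standard mean square is the $N_K$ of Eq. (9).

Differentiating at $\mathbf n=\mathbf n'=\hat{\mathbf z}$ and using $P_K'(1)=\beta_K$ and $P_K''(1)=\gamma_K$, we obtain

$$
\langle Q^2\rangle=N_K,\qquad\langle Q_aQ_b\rangle=N_K\beta_K\delta_{ab},\qquad\langle Q_{xx}^2\rangle=\langle Q_{xy}^2\rangle=N_K\gamma_K. \tag{18}
$$

All other products among $Q,Q_x,Q_y,Q_{xx},Q_{xy}$ average to zero.

Insert $\mathbf u=\mathbf v_\perp+\mathbf w$ into Eq. (3). A rotation by $\pi$ about $\hat{\mathbf z}$ reverses $\mathbf v_\perp$ and leaves $\mathcal T$ unchanged, so $\mathcal T$ has no term linear in $\mathbf v_\perp$.

At $\mathbf v_\perp=0$, the scalar, pseudoscalar and vector terms of Eq. (8) follow directly from Eqs. (7) and (18). The $g^V$-$h^V$ cross term vanishes because $\epsilon_{ab}\langle Q_aQ_b\rangle=0$. The tensor part of the amplitude is

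$$
2(g^TQ_{xx}+h^TQ_{xy})\,e^T_{xx}+2(g^TQ_{xy}-h^TQ_{xx})\,e^T_{xy}.
$$

Its two electron structures do not interfere and each has response $W^T/4$. Together they give $2N_K\gamma_KG^TW^T$.

Finally, take $\mathbf v_\perp$ along $\hat{\mathbf x}$. The coefficient of $v_\perp$ in the amplitude is

$$
\begin{aligned}
&(g_1^VQ_x+h_1^VQ_y)+(h_3^VQ_x-g_3^VQ_y)\,\tau_z\\
&\quad+(g_2^-Q-g^TQ_{xy}+h^TQ_{xx})\,\tau_x+(g_2^+Q+g^TQ_{xx}+h^TQ_{xy})\,\tau_y .
\end{aligned}
$$

The four structures $1,\tau_z,\tau_x,\tau_y$ do not interfere, and their responses are $W^+_{11}$, $W^-_{11}$, $W^V_{22}/2$ and $W^V_{22}/2$. Eq. (18) then yields the second line of Eq. (8).

## Appendix B: Independence of the response functions

### B.1 Spin-independent forces

We use the harmonic two-electron atom [14]. Its normal coordinates $(\mathbf r_1\pm\mathbf r_2)/\sqrt2$ have frequencies $\Omega$ and $\Omega'$. The level $(n,n')$ has excitation energy $n\Omega+n'\Omega'$. It is a singlet for even $n'$ and a triplet for odd $n'$. For irrational $\Omega/\Omega'$ the levels are distinct.

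Acting on the ground state, $e^{iqz_1}$ creates a coherent state with occupation probabilities

$$
P_{nn'}=e^{-b-b'}\frac{b^nb'^{\,n'}}{n!\,n'!},\qquad b=\frac{q^2}{4m_e\Omega},\qquad b'=\frac{q^2}{4m_e\Omega'}.
$$

The operator $p_{1,a}$ adds one transverse quantum, with squared amplitude $m_e\Omega/4$ or $m_e\Omega'/4$. In the spin channel of the level, the line strengths therefore obey

$$
\frac{W_\perp}{W_0}=\frac{\Omega P_{n-1,n'}+\Omega'P_{n,n'-1}}{2m_eP_{nn'}}=\frac{2(n\Omega^2+n'\Omega'^2)}{q^2}.
$$

Fix any $q$ and $\omega>0$, and put $s=\omega^2/q^2$. Tune the frequencies so that $\omega$ coincides in turn with the levels $(1,0)$, $(2,0)$, $(0,1)$ and $(0,3)$. The vector $(W_0^s,W_\perp^s,W_0^t,W_\perp^t)$ is then proportional to

$$
(1,2s,0,0),\qquad(1,s,0,0),\qquad(0,0,1,2s),\qquad(0,0,1,2s/3).
$$

These vectors are linearly independent, so dilute mixtures of the four atoms fill an open cone. No one of the four responses is a function of the other three.

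For $\Omega=\Omega'$ the electrons are independent. The first two excited levels give $W_\perp/W_0=2s$ and $s$, so two functions are needed in that case.

### B.2 Spin-orbit coupling

**Reduction to polynomials.** Take independent electrons, with an occupied level of projector $P$ and an empty level of projector $P'$. Any orthogonal pair with the required symmetry arises, with any splitting $\omega$, from a possibly nonlocal one-electron Hamiltonian. The line strength is

$$
W[F,G]=\int d^3p\,d^3p'\ {\rm tr}\big[P(\mathbf p,\mathbf p')\,F(\mathbf p')^\dagger\,P'(\mathbf p'+\mathbf q,\mathbf p+\mathbf q)\,G(\mathbf p)\big]. \tag{19}
$$

Inversion and time reversal make the kernels real combinations of the $\tau_\mu$ that are even under $(\mathbf p,\mathbf p')\to(-\mathbf p,-\mathbf p')$.

A linear relation among the 23 functions has the form $\sum C_{AB}W[F_A,F_B]=0$. Here $F_A$ runs over the sixteen structures, and $C$ is real, symmetric and $O(2)$ invariant. The relation is bilinear in $P$ and $P'$. By the spectral theorem, it extends to all smooth Hermitian kernels with the same symmetries and with disjoint compact supports in momentum.

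Define

$$
c_{\mu\nu}(\mathbf p,\mathbf p')=\sum_{AB}C_{AB}\,{\rm tr}\big[\tau_\nu F_A(\mathbf p')^\dagger\tau_\mu F_B(\mathbf p)\big].
$$

The maps $X\mapsto\tau_\mu X\tau_\nu$ form a basis of the real-linear maps on the quaternions, so $c$ determines $C$. Each $c_{\mu\nu}$ is affine in $\mathbf p$ and in $\mathbf p'$. Under $\mathbf p\leftrightarrow\mathbf p'$, the scalar $c_{00}$ and the tensor $c_{kl}$ are even, while the axial vectors $c_{0l}$ and $c_{k0}$ are odd.

Put $\Delta=\hat{\mathbf z}\cdot(\mathbf p\times\mathbf p')$ and $\mathbf d=p_z\mathbf p'-p_z'\mathbf p$. Covariance under $O(2)$ leaves the following possibilities.

- The scalar lies in $\mathcal I={\rm span}\{1,\ p_z+p_z',\ p_zp_z',\ \mathbf p_\perp\cdot\mathbf p'_\perp\}$.
- Each axial vector has the form $\alpha_1\Delta\hat{\mathbf z}+\alpha_2\,\hat{\mathbf z}\times(\mathbf p-\mathbf p')+\alpha_3\,\hat{\mathbf z}\times\mathbf d$.
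- The tensor is $f_1\hat z_k\hat z_l+f_2\delta^\perp_{kl}$ with $f_{1,2}\in\mathcal I$, plus a combination of the five tensors

$$
\begin{aligned}
&\mathbf A(\mathbf p')\otimes\mathbf p+\mathbf A(\mathbf p)\otimes\mathbf p', &&\mathbf A(\mathbf p)\in\{\hat{\mathbf z},\ p_z\hat{\mathbf z},\ \mathbf p_\perp\},\\
&(\mathbf p+\mathbf q)\otimes\mathbf A(\mathbf p')+(\mathbf p'+\mathbf q)\otimes\mathbf A(\mathbf p), &&\mathbf A(\mathbf p)\in\{\hat{\mathbf z},\ p_z\hat{\mathbf z}\}.
\end{aligned}\tag{20}
$$

These five supply the two $z\perp$ structures, the two $\perp z$ structures and the one traceless transverse structure. The dimensions add up to $4+3+3+8+5=23$.

In what follows, choose $\mathbf p_0,\mathbf p_0'$ with $|\mathbf p_0'|>|\mathbf p_0|+2q$, and with $|\mathbf p_0|$, $|\mathbf p_0'|$, $|\mathbf p_0+\mathbf q|$ and $|\mathbf p_0'+\mathbf q|$ all distinct. Such pairs form a nonempty open set, so a polynomial that vanishes on them vanishes identically.

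**General isotropic target.** Take a gas of randomly oriented centrosymmetric molecules. In the body frame, let $P$ be $\tau_\nu$ times a narrow positive bump at $(\mathbf p_0,\mathbf p_0')$. Let $P'$ be $\tau_\mu$ times such a bump at $(\mathbf p_0'+\mathbf q,\mathbf p_0+\mathbf q)$. Add to each its inverted and Hermitian-conjugate images.

The supports in Eq. (19) overlap only for body-frame transfers near $\pm\mathbf q$ or $\pm(\mathbf p_0+\mathbf p_0'+\mathbf q)$. The latter have modulus greater than $q$, so they do not occur in the orientation average. The remaining images contribute equally. Shrinking the bumps gives $c_{\mu\nu}(\mathbf p_0,\mathbf p_0')=0$ for all $\mu,\nu$. Hence $C=0$, and the 23 functions are linearly independent.

**Central field.** Put $\mathbf n=\mathbf p\times\mathbf p'$ and $\mathbf n'=(\mathbf p+\mathbf q)\times(\mathbf p'+\mathbf q)$. Rotational invariance now forces $P=A+B\,\boldsymbol\tau\cdot\mathbf n$, where $A$ and $B$ are real symmetric functions of $|\mathbf p|$, $|\mathbf p'|$ and $\mathbf p\cdot\mathbf p'$. The same holds for $P'$ with $\mathbf n'$. By Eq. (19), the relation holds for all such kernels if

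$$
c_{00}=0,\qquad c_{0l}\,n_l=0,\qquad n'_k\,c_{k0}=0,\qquad n_k'\,c_{kl}\,n_l=0. \tag{21}
$$

These conditions are also necessary. To see this, concentrate one coefficient function of each kernel at the invariants of $(\mathbf p_0,\mathbf p_0')$ and of $(\mathbf p_0+\mathbf q,\mathbf p_0'+\mathbf q)$, respectively. These invariants fix the pair up to $O(2)$ and exchange. The crossed overlap, with $|\mathbf p|=|\mathbf p_0|$ and $|\mathbf p+\mathbf q|=|\mathbf p_0'+\mathbf q|$, is excluded by the triangle inequality. Shrinking the bumps gives Eq. (21).

It remains to solve Eq. (21). Since $\mathbf n=\Delta\hat{\mathbf z}+\hat{\mathbf z}\times\mathbf d$, the second condition reads

$$
\alpha_1\Delta^2+\alpha_2(\mathbf p-\mathbf p')\cdot\mathbf d+\alpha_3\mathbf d^2=0.
$$

Setting $p_z=p_z'=0$ gives $\alpha_1=0$. The other two terms have different degrees, so $\alpha_2=\alpha_3=0$. Shifting both momenta by $\mathbf q$ preserves this space of axial vectors, so the third condition likewise gives $c_{k0}=0$.

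All five tensors in Eq. (20) satisfy the last condition, because $\mathbf n\perp\mathbf p,\mathbf p'$ and $\mathbf n'\perp\mathbf p+\mathbf q,\mathbf p'+\mathbf q$. The rest of the tensor must obey

$$
f_1\Delta^2+f_2\,\mathbf n_\perp\cdot\mathbf n'_\perp=0.
$$

For parallel $\mathbf p_\perp$ and $\mathbf p'_\perp$ we have $\Delta=0$, while $\mathbf n_\perp\cdot\mathbf n_\perp'$ is generically nonzero. Thus $f_2$ vanishes on these configurations. The four generators of $\mathcal I$ remain independent there, so $f_2=0$, and then $f_1=0$. There are exactly five relations, given by Eq. (20), and hence 18 independent functions.

**Explicit form of the relations.** Evaluating ${\rm tr}[\tau_l\tau_\mu^\dagger\tau_k\tau_\nu]$ shows that a term $c_{kl}=U_kV_l$ corresponds, up to a common factor, to

$$
\begin{aligned}
&\mathbf U\!\cdot\!\mathbf V\Big(W[1]-\sum_kW[\tau_k]\Big)+W[\boldsymbol\tau\!\cdot\!\mathbf U,\boldsymbol\tau\!\cdot\!\mathbf V]+W[\boldsymbol\tau\!\cdot\!\mathbf V,\boldsymbol\tau\!\cdot\!\mathbf U]\\
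&\quad+W[1,\boldsymbol\tau\!\cdot\!(\mathbf U\times\mathbf V)]+W[\boldsymbol\tau\!\cdot\!(\mathbf U\times\mathbf V),1].
\end{aligned}
$$

Factors of $\mathbf p'$ are placed in the first argument and factors of $\mathbf p$ in the second. The difference of the two tensors in Eq. (20) with $\mathbf A=\hat{\mathbf z}$ gives

$$
-4m_e\big(W^+_{12}+W^V_{12}\big)+2q\big(W^V_{22}-W^+_{11}-W^-_{11}\big)=0,
$$

which is Eq. (15).

## Appendix C: Calculation of atomic form factors

**Hydrogenic ground state.** Analytic hydrogen form factors go back to Bethe [15] and have been applied to neutrino and DM scattering in Ref. [16]. We need only their ratio.

Let $\kappa=Z\alpha m_e$, let $\mathbf k$ be the ejected momentum, and put $\zeta=\kappa/k$. Then $k^2+\kappa^2=2m_e\omega$. Up to a factor depending only on $k$, Nordsieck's integral [17] is

$$
I=\int d^3r\ \psi_{\mathbf k}^{(-)*}\,e^{i\mathbf q\cdot\mathbf r}\,\frac{e^{-\lambda r}}r\ \propto\ \frac{B^{-i\zeta}}{D^{1-i\zeta}},\qquad B=q^2+(\lambda-ik)^2,\quad D=(\mathbf q-\mathbf k)^2+\lambda^2.
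$$

At $\lambda=\kappa$, the matrix elements of $[1]$ and $[p_a]$ are proportional to

$$
-\partial_\lambda I=2\kappa I\Big(\frac{1-i\zeta}D+\frac{1+i\zeta}B\Big),\qquad \kappa\,\partial_{q_a}I=2\kappa I\,\frac{(1-i\zeta)k_a}D .
$$

The dependence of $|I|^2$ on the direction of $\mathbf k$ is $D^{-2}$.

Put $A=q^2+2m_e\omega$ and $\Lambda=|B|^2=A^2-4q^2k^2$. The averages over the direction of $\mathbf k$ are

$$
\overline{D^{-2}}=\frac1\Lambda,\qquad\overline{D^{-3}}=\frac A{\Lambda^2},\qquad\overline{D^{-4}}=\frac{3A^2+4q^2k^2}{3\Lambda^3},\qquad\overline{k_\perp^2D^{-4}}=\frac{2k^2}{3\Lambda^2}.
$$

We also use $1+\zeta^2=2m_e\omega/k^2$ and

$$
{\rm Re}\big[(1-i\zeta)^2B\big]=-\frac{q^2(\kappa^2-k^2)+4m_e^2\omega^2}{k^2}.
$$

With a common factor of proportionality, these give

$$
W_0\propto\frac{4q^2(3q^2+2m_e\omega)}{3\Lambda^3},\qquad m_e^2W_\perp\propto\frac{4m_e\omega}{3\Lambda^2}.
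$$

Since $\Lambda=(q^2-2m_e\omega)^2+4q^2\kappa^2$, their ratio gives Eq. (16).

**Large momentum transfer.** We assume that the radial functions are $r^\ell$ times smooth functions of $r\ge0$, and that the bound orbital and its derivatives decay exponentially. The large-$q$ behavior is then set by the least smooth term at the origin, as in the analysis of Rau and Fano [18].

Let $\mathcal Y$ be a solid harmonic of degree $\ell\ge1$, and put $\kappa_{i,f}=Z_{i,f}\alpha m_e$. Up to normalization, the bound orbital and the final $s$ wave behave as

$$
\psi_i=\mathcal Y(\mathbf r)\Big(1-\frac{\kappa_ir}{\ell+1}+\dots\Big),\qquad\psi_f=1-\kappa_fr+\dots
$$

A final wave with $\ell'>0$ is suppressed by a further factor $q^{-\ell'}$ in each amplitude. The leading nonsmooth terms are

$$
\psi_f\psi_i\supset-\Big(\kappa_f+\frac{\kappa_i}{\ell+1}\Big)r\mathcal Y,\qquad\psi_f\nabla\psi_i\supset-\kappa_f\,r\nabla\mathcal Y-\frac{\kappa_i}{\ell+1}\nabla(r\mathcal Y).
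$$

The Fourier transform of $r\mathcal Y$ is $-8\pi(2i)^\ell(\ell+1)!\,\mathcal Y(\mathbf q)/q^{2\ell+4}$. The same formula with $\ell\to\ell-1$ applies to $r\nabla\mathcal Y$. With the common factor $4\pi(2i)^\ell\ell!/q^{2\ell+4}$ removed, the leading amplitudes are

$$
[1]:\ 2[\kappa_i+(\ell+1)\kappa_f]\,\mathcal Y(\mathbf q),\qquad m_e[w_a]:\ \kappa_f\,q^2\,\partial_a\mathcal Y(\mathbf q),\qquad m_e[w_z]:\ (\kappa_i-\kappa_f)\,q\,\mathcal Y(\mathbf q).
$$

Summed over the shell, $\sum|\nabla_\perp\mathcal Y|^2=\ell(\ell+1)\sum|\mathcal Y|^2/q^2$. This gives Eq. (17).
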